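# Projective normality of adjoint bundles on free cyclic quotients of complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $n$-dimensional quotient of a smooth complete intersection by a free action of a group of prime order. We show that if $n\ge 3$, then $K_X+(n+2)L+B$ is very ample and projectively normal for all ample $L$ and nef $B$. The bound is sharp and does not depend on the order of the group.

## 1. Introduction

Let $L$ be an ample line bundle on a smooth complex projective $n$-fold $X$. Fujita conjectured that $K_X+(n+2)L$ is very ample. The first case of Mukai's conjecture strengthens this: $K_X+(n+2)L+B$ should be normally generated for every nef $B$. For threefolds, Bayer, Bertram, Macrì and Toda [BBMT] deduced the very ampleness of $K_X+6L$ from a conjectural Bogomolov–Gieseker inequality.

I have not been able to obtain an unconditional very ampleness bound for all threefolds, and the result below is much narrower than that goal. It proves the stronger prediction of Mukai, with the optimal bound, for one class of varieties in every dimension.

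**Theorem 4.1.** *Let $Y\subset\mathbb P^r$ be a smooth connected projective variety whose ideal sheaf is $\delta$-regular. Let $G\subset \mathrm{PGL}_{r+1}(\mathbb C)$ be a group of prime order $p$ that preserves $Y$ and acts freely on it, with quotient $\pi\colon Y\to X$. Let $M,M'$ be line bundles on $X$ with $\pi^*M\cong\mathcal O_Y(N)$ and $\pi^*M'\cong\mathcal O_Y(N')$. Assume:*

*(A) $N,N'\ge\delta$;*

*(B) $N,N'\ge p$.*

*Then $H^0(X,M)\otimes H^0(X,M')\to H^0(X,M+M')$ is surjective.*

For a complete intersection, freeness of the action forces (B) to follow from (A).

**Corollary 1.1.** *Let $X=Y/G$ be as above, with $Y$ a complete intersection of dimension $n\ge1$.*

*(a) If $\pi^*L\cong\mathcal O_Y(1)$, then $K_X+mL$ is very ample and normally generated for all $m\ge n+2$.*

*(b) If $n\ge3$, then $K_X+(n+2)L+B$ is very ample and normally generated for every ample $L$ and every nef $B$ on $X$.*

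For example, $5K_X$ is normally generated on every Godeaux surface that is a free $\mathbb Z/5$-quotient of a smooth quintic. Likewise $5L$ is normally generated, for every ample $L$, on the Calabi–Yau threefolds that are free quotients of prime order of complete intersections in projective space. Proposition 4.2 shows that $n+2$ cannot be lowered.

Ein and Lazarsfeld [EL] proved Mukai's conjecture for very ample $L$. Bangere and Lacini [BL] treat base point free $L$, and Caucci [Ca] treats free quotients of abelian varieties. In Corollary 1.1 the bundle $L$ can be far from base point free. If $Y$ is a hypersurface of degree $p$, then $L^n=1$ and $h^0(L)\le1$, while $K_X\equiv(p-n-2)L$ is arbitrarily positive. Fujita's freeness conjecture is proved in the preprint [OAI]. Mukai's conjecture, on the other hand, fails in every dimension $n\ge2$ by Caucci and Park [CP], so some restriction on $(X,L)$ is necessary.

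The closest earlier work I know is that of Kawachi [Ka], who used quotients of Fermat hypersurfaces as extremal examples for Fujita's conjecture, and of Kannan and Pattanayak [KP]. The latter relate the Erdős–Ginzburg–Ziv theorem to projective normality of the descent of $\mathcal O(|G|)$ to $\mathbb P^r/G$.

### Approach

Sections of $M$ are forms of degree $N$ with a prescribed weight in $\mathbb F_p$. We therefore want to split each monomial of degree $N+N'$ into two factors of prescribed degrees and weights. Unlike in [KP], this is not always possible, so the equations of $Y$ must be used.

In Section 3.1 we show that a monomial which does not split is concentrated in one eigenspace of $G$. This is the pairing argument of Erdős, Ginzburg and Ziv [EGZ]. Since $Y$ misses the fixed locus, its equations rewrite such a monomial in terms of less concentrated ones.

The difficulty is that rewriting might create unsplit monomials concentrated in another eigenspace, and then the process need not terminate. In Section 3.2 we exclude this by the polynomial method over $\mathbb F_p$, in the style of Chevalley and of Alon–Füredi [AF]. Section 4 concludes by induction.

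### Notation and convention

Varieties are defined over $\mathbb C$, and line bundles are written additively. A line bundle $M$ is *normally generated* if $\mathrm{Sym}^kH^0(M)\to H^0(kM)$ is surjective for all $k\ge1$. An ample, normally generated line bundle is very ample [Mu, §1]. The *factors* of a monomial are the variables dividing it, counted with multiplicity.

## 2. Setup

Let $Y$, $G$ and $\delta$ be as in Theorem 4.1, and put $n=\dim Y$. A generator of $G$ lifts to a linear transformation of order $p$, which we diagonalize. Then
$$S=\mathbb C[x_0,\dots,x_r]$$
is graded by degree and by a weight in $\mathbb F_p$, and each variable is bihomogeneous. The saturated ideal $I$ of $Y$ is bihomogeneous. Write $R=S/I$, and let $S_{N,c}$ and $R_{N,c}$ denote the parts of degree $N$ and weight $c$.

Let $\mathcal O_X(N,c)$ be the summand of weight $c$ in $\pi_*\mathcal O_Y(N)$. Since $\pi$ is étale, this is a line bundle with pull-back $\mathcal O_Y(N)$, and
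$$\mathcal O_X(N,c)+\mathcal O_X(N',c')=\mathcal O_X(N+N',c+c').$$
Two linearizations of $\mathcal O_Y(N)$ differ by a character. Hence every line bundle on $X$ that pulls back to $\mathcal O_Y(N)$ has this form. By $\delta$-regularity, $H^1(\mathbb P^r,\mathcal I_Y(N))=0$ for $N\ge\delta-1$, so
$$H^0(X,\mathcal O_X(N,c))=R_{N,c}\qquad\text{for }N\ge\delta-1. \tag{1}$$

For $w\in\mathbb F_p$, let $J_w\subset S$ be the ideal generated by the variables of weight different from $w$. Its zero locus $\Lambda_w\subset\mathbb P^r$ is fixed pointwise by $G$. Thus $\Lambda_w\cap Y=\emptyset$.

**Lemma 2.1.** *For every $w\in\mathbb F_p$, the ideal $I+J_w$ contains all forms of degree $\delta$.*

*Proof.* The module $R$ has regularity at most $\delta-1$. The linear forms in $J_w$ have no common zero on $Y$. So we can choose general linear forms $\ell_0,\dots,\ell_n\in J_w$ such that multiplication by $\ell_i$ on $R/(\ell_0,\dots,\ell_{i-1})$ has kernel of finite length for each $i$.

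Dividing by such a linear form does not increase regularity [Ei, Proposition 20.20]. Hence $R/(\ell_0,\dots,\ell_n)$ has finite length and regularity at most $\delta-1$, so it vanishes in degree $\delta$. The ring $S/(I+J_w)$ is a quotient of it. ∎

**Lemma 2.2.** *Suppose that $Y$ is a complete intersection, with $K_Y=\mathcal O_Y(a)$. Then $\mathcal I_Y$ is $(a+n+2)$-regular, and $p\le a+n+2$.*

*Proof.* Choose bihomogeneous minimal generators $f_1,\dots,f_s$ of $I$, where $s=r-n$, and let $d_j=\deg f_j$. By adjunction,
$$a+n+2=1+\sum_{j=1}^s(d_j-1).$$
The regularity statement follows from the Koszul resolution. The formula also gives $d_j\le a+n+2$ for all $j$.

Let $r_w$ be the number of variables of weight $w$. The $f_j$ have no common zero on $\Lambda_w\cong\mathbb P^{r_w-1}$, so at least $r_w$ of them restrict nontrivially to it. Since $\sum_w r_w=r+1>s$, some $f_j$ restricts nontrivially to both $\Lambda_w$ and $\Lambda_{w'}$ with $w\ne w'$.

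The weight of this $f_j$ equals both $d_jw$ and $d_jw'$. Therefore $p$ divides $d_j$, and $p\le d_j\le a+n+2$. ∎

## 3. Reduction to eigenspaces

In this section we fix integers $N,N'\ge p$ and weights $c,c'\in\mathbb F_p$. Only Assumption (B) is used.

A monomial in $S_{N+N',c+c'}$ is *split* if it has a divisor of degree $N$ and weight $c$, and *unsplit* otherwise. The split monomials span the product $S_{N,c}\cdot S_{N',c'}$.

### 3.1. Unsplit monomials are concentrated

**Proposition 3.1.** *If $v$ is unsplit, there is a unique $w\in\mathbb F_p$ such that at most $p-2$ factors of $v$ have weight different from $w$.*

*Proof.* Call a pair of factors *mixed* if their weights differ. Suppose first that $v$ has $p-1$ disjoint mixed pairs.

If $\emptyset\ne T\subsetneq\mathbb F_p$ and $z\ne z'$, then $T+z\ne T+z'$, and so $|T+\{z,z'\}|>|T|$. By induction, choosing one factor from each of the $p-1$ pairs realizes every total weight in $\mathbb F_p$.

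There remain $N+N'-2(p-1)\ge N-(p-1)$ other factors. Fix any $N-(p-1)$ of them, and choose one factor from each pair so that the total weight is $c$. This splits $v$, a contradiction.

A largest collection of disjoint mixed pairs therefore has $k\le p-2$ members. It leaves $N+N'-2k\ge4$ factors unpaired, and by maximality these all have the same weight $w$.

Each pair contains a factor of weight $w$. Otherwise we could match both of its members with unpaired factors and enlarge the collection. So exactly $k$ factors have weight different from $w$. Uniqueness holds because more than half of the factors have weight $w$. ∎

We call $w$ the *type* of $v$. The number of factors of weight $w$ in an unsplit monomial of type $w$ is at least
$$N+N'-p+2>\max\{N,N'\}. \tag{2}$$

### 3.2. Different types are far apart

**Proposition 3.2.** *Two unsplit monomials with a common divisor of degree at least $N-1$ have the same type.*

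*Proof.* Suppose that $v$ and $v'$ are unsplit of types $w\ne w'$, and let $u$ be a common divisor of degree exactly $N-1$. Let $z_1,\dots,z_{N-1}$ be the weights of the factors of $u$. Define affine-linear polynomials over $\mathbb F_p$ by
$$A(\varepsilon)=Nw-c+\sum_i\varepsilon_i(z_i-w),\qquad A'(\varepsilon)=Nw'-c+\sum_i\varepsilon_i(z_i-w').$$

We claim that $A$ has no zero on $\{0,1\}^{N-1}$. Given $\varepsilon$ in this cube, take the factors of $u$ with $\varepsilon_i=1$ and $z_i\ne w$. By Proposition 3.1 there are at most $p-2$ of them. By (2), we can add factors of $v$ of weight $w$ to obtain a divisor of $v$ of degree $N$. This divisor has weight
$$Nw+\sum_i\varepsilon_i(z_i-w)=c+A(\varepsilon).$$
Since $v$ is unsplit, $A(\varepsilon)\ne0$. The same argument applied to $v'$ shows that $A'(\varepsilon)\neq 0$.

Write $|\varepsilon|$ for the number of nonzero coordinates of $\varepsilon$. Then
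$$A(\varepsilon)-A'(\varepsilon)=(w'-w)(|\varepsilon|-N). \tag{3}$$
Consider the polynomial
$$P=\sum_{j=0}^{p-2}A^j(A')^{p-2-j},$$
of degree at most $p-2$. By the claim and Fermat's little theorem,
$$(A-A')P=A^{p-1}-(A')^{p-1}=0\quad\text{on }\{0,1\}^{N-1}.$$
Together with (3), this gives $P(\varepsilon)=0$ whenever $|\varepsilon|\not\equiv N \pmod p$. If instead $|\varepsilon|\equiv N\pmod p$, then $A(\varepsilon)=A'(\varepsilon)$ and
$$P(\varepsilon)=(p-1)A(\varepsilon)^{p-2}\ne0.$$

Now set the first $N-p$ coordinates equal to $1$. This gives a polynomial $Q$ of degree at most $p-2$ in the remaining $p-1$ coordinates $\eta$. For $\eta\in\{0,1\}^{p-1}$ we have $|\varepsilon|=N-p+|\eta|$, which is congruent to $N$ only for $\eta=0$. Hence
$$\sum_{\eta\in\{0,1\}^{p-1}}(-1)^{|\eta|}Q(\eta)=Q(0)\ne0.$$
But every monomial of $Q$ omits at least one of the $p-1$ variables, and so contributes zero to this alternating sum. This is a contradiction. ∎

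## 4. A Castelnuovo-type theorem

**Theorem 4.1.** *In the setting of Section 2, let $M=\mathcal O_X(N,c)$ and $M'=\mathcal O_X(N',c')$ with $N,N'\ge\max\{\delta,p\}$. Then*
$$H^0(X,M)\otimes H^0(X,M')\longrightarrow H^0(X,M+M')$$
*is surjective.*

*Proof.* Let $U\subset S_{N+N',c+c'}$ be spanned by the split monomials and by $I_{N+N',c+c'}$. By (1), it suffices to show that $U$ contains every monomial of this bidegree.

Suppose it does not. Then for some $w$ there is an unsplit monomial of type $w$ outside $U$. Among these, choose $v$ with the fewest factors of weight $w$.

By (2) and Assumption (A), we can write $v=v_0u$, where $v_0$ is a product of $\delta$ variables of weight $w$. By Lemma 2.1,
$$v_0=f+g\qquad\text{with }f\in I,\ g\in J_w.$$
Both ideals are bihomogeneous, so we may take $f$ and $g$ of the same degree and weight as $v_0$. Then $v=fu+gu$, and $fu\in U$.

Let $v'$ be a monomial occurring in $gu$. Every monomial of $g$ has a factor of weight different from $w$, so $v'$ has fewer factors of weight $w$ than $v$ does. Moreover, $v$ and $v'$ have the common divisor $u$, and
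$$\deg u=N+N'-\delta\ge N.$$
If $v'$ is split, it lies in $U$. If it is unsplit, it has type $w$ by Proposition 3.2, and it lies in $U$ by the minimality of $v$. Thus $gu\in U$, and so $v\in U$, a contradiction. ∎

*Proof of Corollary 1.1.* Write $K_Y=\mathcal O_Y(a)$ and $\delta=a+n+2$. By Lemma 2.2, $\mathcal I_Y$ is $\delta$-regular and $\delta\ge p$.

Let $M$ be a line bundle on $X$ with $\pi^*M\cong\mathcal O_Y(N)$ and $N\ge\delta$. Applying Theorem 4.1 to $M$ and $kM$ for all $k\ge1$ shows that $M$ is normally generated. It is ample because its pull-back is ample, so it is very ample.

For (a), we have $\pi^*K_X=K_Y$. Hence $K_X+mL$ pulls back to $\mathcal O_Y(a+m)$, and $a+m\ge\delta$.

For (b), the Lefschetz theorem gives $\mathrm{Pic}(Y)=\mathbb Z\cdot\mathcal O_Y(1)$. So $L$ and $B$ pull back to $\mathcal O_Y(l)$ and $\mathcal O_Y(b)$ with $l\ge1$ and $b\ge0$, and $a+(n+2)l+b\ge\delta$. ∎

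Finally we check that the bound is optimal. The examples are those of Kawachi [Ka], and we include the short verification.

**Proposition 4.2.** *Let $p\ge n+2$ be prime, and let $Y\subset\mathbb P^{n+1}$ be the Fermat hypersurface of degree $p$. Let $G$ act on $x_i$ with weight $i$. Then the action on $Y$ is free, and $X=Y/G$ carries an ample line bundle $L$ with $\pi^*L\cong\mathcal O_Y(1)$ such that $K_X+(n+1)L$ is not very ample.*

*Proof.* The weights are distinct, so the fixed points in $\mathbb P^{n+1}$ are the coordinate points. None of them lies on $Y$.

We have $K_X=\mathcal O_X(p-n-2,c_0)$ for some $c_0$. Since $n+1$ is invertible modulo $p$, we can choose $L=\mathcal O_X(1,c_1)$ with
$$K_X+(n+1)L=\mathcal O_X(p-1,1).$$
As $Y$ is projectively normal, the sections of this bundle are spanned by the monomials of degree $p-1$ and weight $1$.

At the point $y=(1:-1:0:\dots:0)\in Y$, the functions $t_i=x_i/x_0$ for $2\le i\le n+1$ are local coordinates, and $x_1/x_0\equiv-1$ modulo $\mathfrak m_y^2$. Trivialize $\mathcal O_Y(p-1)$ near $y$ by $x_0^{p-1}$. The only monomials of degree $p-1$ whose expansion contains the linear term $t_2$ are
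$$x_2\,x_1^b\,x_0^{p-2-b},\qquad 0\le b\le p-2.$$
Their weights are $2,3,\dots,p$, none of which is $1$ modulo $p$. So the sections of $K_X+(n+1)L$ do not separate the tangent vector $d\pi(\partial/\partial t_2)$ at $\pi(y)$. ∎

**Remark 4.3.** The proof of Corollary 1.1(a) also applies when $Y$ is only arithmetically Cohen–Macaulay with $K_Y=\mathcal O_Y(a)$, since $\mathcal I_Y$ is then still $(a+n+2)$-regular. It gives normal generation of $K_X+mL$ for $m\ge\max\{n+2,\,p-a\}$. The argument does not address higher syzygies or groups of composite order.
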